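\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\L}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of $\L_1$ posterior concentration\\
for multivariate Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donnet, Rivoirard and Rousseau proved that, for a multivariate Hawkes process,
a posterior concentration rate for the stochastic intensities yields a rate for
the $\L_1$-norm of the parameters. We derive their theorem from a pathwise
inequality: with probability tending to one, the first distance dominates the
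second, up to a constant, on the whole parameter space. The proof applies the
triangle inequality after each isolated point and counts these points with the
ergodic theorem. It needs no side condition on the prior. We also give a short
proof of their rate for the intensities, without its factor
$\sqrt{\log\log T}$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives a simple proof of the main theorem of \citet{DRR}, their
Theorem~3, on posterior concentration in $\L_1$-norm for Hawkes processes. We
also reprove their Theorems~1 and~2, which serve to check its hypothesis. Their
statements are numbered as in the arXiv version, and none of them is used in our
proofs.

\subsection{Hawkes processes}\label{sec:hawkes}

Let $N=(N^k)_{k=1,\ldots,K}$ be a simple point process on $\R$ with $K$ marks.
It is a linear Hawkes process with memory $A>0$ and parameter $f=(\nu,h)$ when
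$N^k$ has predictable intensity
\begin{equation}\label{intensity}
\lambda^k_t(f)=\nu_k+X^k_t(h),\qquad
X^k_t(h):=\sum_{\ell=1}^K\int_{[t-A,t)}h_{\ell,k}(t-s)\,dN^\ell_s .
\end{equation}
Here $\nu_k>0$, and the interaction functions $h_{\ell,k}$ are non-negative and
integrable on $[0,A]$. A stationary version with finite mean intensity exists,
and is unique in law, as soon as the matrix $\rho=(\int h_{\ell,k})_{\ell,k}$
has spectral radius less than one \citep{BM}. When $N$ is observed on $[-A,T]$,
two losses are natural:
\[
d_{1,T}(f,f')=\frac1T\sum_{k}\int_0^T|\lambda^k_t(f)-\lambda^k_t(f')|\,dt,
\qquad
\|f-f'\|_1=\sum_k|\nu_k-\nu'_k|+\sum_{\ell,k}\|h_{\ell,k}-h'_{\ell,k}\|_1 .
\]
Likelihood arguments control the first one. The problem is to pass to the
second.

\citet{DRR} do this one parameter at a time. For each $f$ far from the truth
$f_0$, they show that a small value of $d_{1,T}(f,f_0)$ is exponentially
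unlikely under the law of the process with parameter $f$. They use a change of
measure from \citet{HRR}, exponential moments of cluster sizes, a coupling with
independent blocks and Bernstein's inequality. These estimates degrade as the
spectral norm $\|\rho\|$ approaches one, which leads to a condition on the
prior. \citet{SRR} treat nonlinear processes, under weaker conditions on the
prior, through a renewal decomposition of the path into excursions. \citet{DR}
build on their $\L_1$ result, and \citet{MS} study repeated observations of
spatio-temporal processes.

The work closest to ours is \citet{RRS}, where $K$ grows with $T$. They bound
$d_{1,T}$ from below by counting, under the true law, time blocks on which the
process has a prescribed configuration. Three families of configurations deal in
turn with the spontaneous rates, the null interactions and the other
interactions. The counts are controlled by a coupling and by deviation
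inequalities, on blocks whose length is at least of order $\log T$. The passage
from $d_{1,T}$ to $\L_1$ then costs a factor $\log T$ even for fixed $K$, so it
does not recover the theorem of \citet{DRR}.

\subsection{Our contribution}

Suppose that $N$ has a point at $s$, with mark $\ell$, and no other point in
$[s-A,s+2A]$. Then, for every parameter $f$ and every $x\in(0,A]$,
\begin{equation}\label{read}
\lambda^k_{s+x}(f)=\nu_k+h_{\ell,k}(x),\qquad \lambda^k_{s+A+x}(f)=\nu_k .
\end{equation}
So $\nu_k$ and $h_{\ell,k}$ can both be read off the intensity on $(s,s+2A]$. By
the ergodic theorem such points have positive frequency, and this gives
$\|f-f'\|_1\le C_0\,d_{1,T}(f,f')$ for all $f$ and $f'$ simultaneously. The main
theorem of \citet{DRR} follows at once.

Windows containing zero or one point already appear in Lemma~5 of \citet{DRR},
where they bound an expectation, and the idea of counting configurations along
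the observed path is in \citet{RRS}. What we add is that, for fixed $K$, the
single configuration \eqref{read} suffices and a law of large numbers on blocks
of constant length is enough to count it. No coupling or deviation inequality is
needed, and no logarithm is lost.

For the rate in $d_{1,T}$, we replace the tests and the slicing of \citet{DRR}
by a factorization of the likelihood ratio. Their coupling argument for the
denominator is replaced by the martingale isometry.

\subsection{Overview of the paper}

Section~\ref{sec:main} states the rate for the intensities
(Theorem~\ref{th:d1}) and the main result, on the $\L_1$-norm
(Theorem~\ref{th:L1}). Proofs are in Section~\ref{sec:proofs}. \emph{The
complete proof of the main result consists of Section~\ref{sec:proofL1} and
Lemma~\ref{lem:simple}.} It is independent of the rest of
Section~\ref{sec:proofs} and can be read first.

\subsection{Notations and assumptions}

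The constants $K$ and $A$ are fixed. We write $N(I)=\sum_kN^k(I)$,
$|\nu|_1=\sum_k|\nu_k|$ and $\|h\|_1=\sum_{\ell,k}\|h_{\ell,k}\|_1$, and we also
use $X^k_t(g)$ for arrays $g$ of signed functions. Let $\mathcal H$ be the set
of $K\times K$ arrays of integrable Borel functions from $[0,A]$ to
$[0,\infty)$, and let $\mathcal F=(0,\infty)^K\times\mathcal H$. The least
number of $\|\cdot\|_1$-balls of radius $r$ covering
$\mathcal H'\subset\mathcal H$ is $\mathcal N(r,\mathcal H')$.

Our only assumption on the true parameter $f_0=(\nu^0,h^0)\in\mathcal F$ is that
its matrix $\rho^0$ has spectral radius less than one. This includes the setting
of \citet{DRR}, where $f_0$ and the prior are both restricted to $\|\rho\|<1$.
We denote by $\P_0$ and $\E_0$ the stationary law and its expectation, and we
set $\lambda^0=\lambda(f_0)$ and $\mu=\E_0[N(0,1]]<\infty$.

Apart from Birkhoff's ergodic theorem and basic properties of Poisson processes,
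Theorem~\ref{th:L1} uses only the cluster representation \citep{HO,DVJ}.
\begin{itemize}
\item[(F1)] Under $\P_0$, the process can be built as follows. For each $\ell$,
ancestors with mark $\ell$ form a Poisson process on $\R$ with rate
$\nu^0_\ell$. Every point with mark $\ell$ at time $s$ has children with mark
$k$ forming a Poisson process with intensity $h^0_{\ell,k}(\cdot-s)$. All these
processes are independent. An ancestor and its descendants form a cluster, and
$N$ is the union of the clusters.
\end{itemize}
Theorem~\ref{th:d1} uses three further standard facts. For (F2), see
\citet[Proposition~2]{HRR} or \citet{Leblanc}, who obtain exponential moments.
For (F3) and (F4), see \citet[Chapters~III and~VI]{Bremaud}.
\begin{itemize}
\item[(F2)] $\E_0[N(I)^2]<\infty$ for every bounded interval $I$.
\item[(F3)] If $H$ is predictable and
$v=\E_0\sum_k\int_0^T(H^k_t)^2\lambda^{0,k}_tdt$ is finite, then
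$\sum_k\int_0^TH^k_t(dN^k_t-\lambda^{0,k}_tdt)$ has second moment $v$.
\item[(F4)] If $\lambda=(\lambda^k)_k$ is positive, predictable and almost
surely integrable on $[0,T]$, then $\E_0[Z(\lambda)]\le1$, where
\begin{equation}\label{Z}
Z(\lambda)=\exp\left(\sum_k\int_0^T\log\frac{\lambda^k_t}{\lambda^{0,k}_t}\,dN^k_t
-\sum_k\int_0^T(\lambda^k_t-\lambda^{0,k}_t)\,dt\right).
\end{equation}
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}

\subsection{Posterior distribution}

Given the past before time $0$, the likelihood ratio of $f$ against $f_0$ is
$Z(\lambda(f))$. For a prior $\Pi$ on $\mathcal F$, the posterior distribution
considered by \citet{DRR} is
\[
\Pi(B\,|\,N)=\frac1{D_T}\int_BZ(\lambda(f))\,d\Pi(f),\qquad
D_T=\int_{\mathcal F}Z(\lambda(f))\,d\Pi(f).
\]

\subsection{Posterior convergence rates for $d_{1,T}$ and $\L_1$-metrics}

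Cut the time axis into blocks $I_j=(4Aj,4A(j+1)]$, $j\in\mathbb Z$. We call
$I_j$ \emph{$\ell$-simple} if it contains exactly one point of $N$, and this
point has mark $\ell$ and lies in the second quarter $(4Aj+A,4Aj+2A]$. Set
\[
p=\frac15\min_\ell\ \nu^0_\ell\exp\Big(-4A\mu-\sum_k\rho^0_{\ell,k}\Big)
\]
and
\[
\Omega_T=\big\{\text{for each $\ell$, at least $pT$ of the blocks contained in
$(0,T]$ are $\ell$-simple}\big\}.
\]
Lemma~\ref{lem:simple} in Section~\ref{sec:lemmas} shows that
$\P_0(\Omega_T)\to1$. We begin with the rate for the intensities. The constant
$\kappa$ in its statement depends only on $f_0$ and $A$, and is given in
\eqref{kappa}.

\begin{theorem}\label{th:d1}
Let $\e_T>0$ satisfy $\e_T\to0$ and $T\e_T^2\to\infty$, and let
\[
B_T=\Big\{f\in\mathcal F:\ \max_k|\nu_k-\nu^0_k|\le\e_T,\
\max_{\ell,k}\|h_{\ell,k}-h^0_{\ell,k}\|_2\le\e_T\Big\}.
\]
Suppose that there are constants $c_1,\zeta_0,x_0>0$ and finite or countable
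unions $\mathcal H_T=\bigcup_i\mathcal H_{T,i}$ of measurable subsets of
$\mathcal H$ such that, for large $T$,
\begin{itemize}
\item[(i)] $\Pi(B_T)\ge e^{-c_1T\e_T^2}$;
\item[(ii)] $\Pi(h\notin\mathcal H_T)\le e^{-(\kappa+2)T\e_T^2}\,\Pi(B_T)$;
\item[(iii)] $\sum_i\mathcal N(\zeta_0\e_T,\mathcal H_{T,i})
\sqrt{\Pi(h\in\mathcal H_{T,i})}\le e^{x_0T\e_T^2}$.
\end{itemize}
Then $\E_0\big[\Pi(d_{1,T}(f,f_0)>M\e_T\,|\,N)\big]\to0$ for some constant $M$.
\end{theorem}

\begin{remark}
This contains Theorems~1 and~2 of \citet{DRR}. Their neighbourhood of $f_0$ is
the part of $B_T$ where $h$ obeys a sup-norm bound. In (ii) they have a sequence
of order $\log\log T$ in place of $\kappa+2$. The entropy condition of their
Theorem~1 gives (iii) with a single set $\mathcal H_{T,1}=\mathcal H_T$, and
that of their Theorem~2 gives (iii) directly. They assume
$\log^3T\log\log T=o(T\e_T^2)$ and obtain the radius $M\sqrt{\log\log T}\,\e_T$.
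\end{remark}

We now come to the main result. Let $C_0=(1+1/A)/p$.

\begin{theorem}\label{th:L1}
On the event $\Omega_T$, whose probability tends to one,
\begin{equation}\label{pathwise}
\|f-f'\|_1\le C_0\,d_{1,T}(f,f')\qquad\text{for all } f,f'\in\mathcal F .
\end{equation}
Consequently, for every prior $\Pi$ and every positive sequence $\varepsilon_T$,
\begin{equation}\label{transfer}
\E_0\big[\Pi(d_{1,T}(f,f_0)>\varepsilon_T\,|\,N)\big]\to0
\quad\Longrightarrow\quad
\E_0\big[\Pi(\|f-f_0\|_1>C_0\varepsilon_T\,|\,N)\big]\to0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3 of \citet{DRR} assumes the left side of \eqref{transfer} and concludes
with the radius $w_T\varepsilon_T$, for any $w_T\to\infty$. It follows from
Theorem~\ref{th:L1}, since $w_T\ge C_0$ eventually. Its other hypotheses can all
be dropped. They are $(\log T)^{3/2}/\sqrt T\lesssim\varepsilon_T=o(1)$, the
bound $\P_0(D_T<e^{-c_1T\varepsilon_T^2})=o(1)$ and, for every $u_0>0$ and large
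$T$,
\[
\Pi\big(\|\rho\|>1-u_0(\log T)^{1/6}\varepsilon_T^{1/3}\big)
\le e^{-2c_1T\varepsilon_T^2}.
\]
\end{remark}

\begin{remark}
The constant $C_0$ is exponential in $A\mu$, and we give no rate for
$\P_0(\Omega_T^c)$. The argument is therefore meant for fixed $K$ and does not
replace the high-dimensional analysis of \citet{RRS}.
\end{remark}

Taking $\varepsilon_T=M\e_T$ in \eqref{transfer} combines the two theorems.

\begin{cor}
Under the assumptions of Theorem~\ref{th:d1},
$\E_0\big[\Pi(\|f-f_0\|_1>C_0M\e_T\,|\,N)\big]\to0$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:d1}}

We sum square roots of posterior masses, a device used by \citet{WLP}; see also
\citet{GvdV} for conditions of the form (iii). Let
\[
Q_T=\int_{[-A,T]}N[s-A,s+A]\,dN_s,\qquad \Omega'_T=\Omega_T\cap\{Q_T\le qT\},
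\]
where $q$ is the constant of Lemma~\ref{lem:Q}. By Lemmas~\ref{lem:simple}
and~\ref{lem:Q}, $\P_0(\Omega'_T)\to1$.

Call a measurable set $C\subset\mathcal F$ a \emph{cell} if there are an
integrable array $g$ and signs $\tau\in\{-1,1\}^K$ such that every
$(\nu,h)\in C$ satisfies
\begin{equation}\label{cell}
\|h-g\|_1\le\zeta_0\e_T\qquad\text{and}\qquad
\tau_k(\nu_k-\nu_k^0)\ge0\quad\text{for all }k .
\end{equation}
Intersect each $\mathcal H_{T,i}$ with the balls of a minimal covering, and
split according to $\tau$. By (iii), this covers $\{f:h\in\mathcal H_T\}$ by a
countable family $\mathcal C$ of cells with
$\sum_{C\in\mathcal C}\sqrt{\Pi(C)}\le2^Ke^{x_0T\e_T^2}$. Put
\[
U_T(C)=\int_C\one_{\{d_{1,T}(f,f_0)>M\e_T\}}Z(\lambda(f))\,d\Pi(f).
\]
The ratio $U_T(C)/D_T$ is at most one, hence at most its square root. Therefore
\begin{equation}\label{split}
\Pi(d_{1,T}(f,f_0)>M\e_T\,|\,N)\le
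\frac1{D_T}\int_{\{h\notin\mathcal H_T\}}Z(\lambda(f))\,d\Pi(f)
+\sum_{C\in\mathcal C}\sqrt{\frac{U_T(C)}{D_T}} .
\end{equation}
We use \eqref{split} on
$\Omega'_T\cap\{D_T\ge e^{-(\kappa+1)T\e_T^2}\Pi(B_T)\}$, and bound the
probability of the complement by Lemma~\ref{lem:den}. The first term of
\eqref{split} is handled by (F4) and (ii), and the sum by Lemma~\ref{lem:num}
and (i). For any $b>0$, with $M$ as in Lemma~\ref{lem:num} and $T$ large, the
expectation of the left side is thus at most
\[
1-\P_0(\Omega'_T)+\frac{\kappa}{T\e_T^2}+e^{-T\e_T^2}
+2^K\exp\Big(\Big(x_0+\frac{c_1+\kappa+1}2-b\Big)T\e_T^2\Big).
\]
This tends to zero when $b>x_0+(c_1+\kappa+1)/2$. \qed

\subsection{Control of the numerator}

Like the tests of \citet{DRR}, the next proof uses the sign of a difference of
intensities.

\begin{lemma}\label{lem:num}
For every $b>0$ there is $M$, depending only on $b$, $\zeta_0$, $f_0$ and $A$,
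such that for $\e_T\le1/2$ and every cell $C$,
\[
\E_0\Big[\one_{\Omega'_T}\sqrt{U_T(C)}\Big]\le e^{-bT\e_T^2}\sqrt{\Pi(C)} .
\]
\end{lemma}

\begin{proof}
Take $g$ and $\tau$ as in \eqref{cell}. Let $\eta=pA/2$, so that
$\eta\le A\mu e^{-4A\mu}\le1$. With the convention $\sgn0=0$, define the
predictable process
\[
u^k_t=\e_T\Big(\tau_k\one_{\{N[t-A,t)=0\}}+\eta\,\sgn X^k_t(g-h^0)\Big).
\]
It is the same for all $f\in C$. The second term vanishes when $N[t-A,t)=0$, so
$|u^k_t|\le\e_T\le1/2$. For $\lambda=\lambda(f)$, substitution in \eqref{Z}
gives the identity
\begin{equation}\label{factor}
Z(\lambda)=Z\Big(\frac{\lambda^0}{1-u}\Big)\,Z\big((1-u)\lambda\big)\,e^{R-G(f)},
\end{equation}
where
\[
R=\sum_k\int_0^T\frac{(u^k_t)^2}{1-u^k_t}\,\lambda^{0,k}_t\,dt,\qquad
G(f)=\sum_k\int_0^Tu^k_t\,(\lambda^k_t-\lambda^{0,k}_t)\,dt .
\]

We bound $R$ and $G(f)$ on $\Omega'_T$, for $f\in C$. On this event
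$N[-A,T]\le Q_T\le qT$, so Fubini's theorem gives, for every integrable array
$g'$,
\begin{equation}\label{upper}
\sum_k\int_0^T|X^k_t(g')|\,dt\le qT\|g'\|_1 .
\end{equation}
In particular $R\le2mT\e_T^2$, where $m=|\nu^0|_1+q\|h^0\|_1$.

If $s$ is the point of a simple block, then $N[t-A,t)=0$ for all
$t\in(s+A,s+2A]$. Such times occupy a length at least $pAT=2\eta T$ in $(0,T]$.
The first term of $u$ therefore contributes at least
$2\eta\e_TT|\nu-\nu^0|_1$ to $G(f)$. For the second term, use the inequality
$x\sgn y\ge|x|-2|x-y|$ with $x=\lambda^k_t-\lambda^{0,k}_t$ and
$y=X^k_t(g-h^0)$. Here $x-y=\nu_k-\nu^0_k+X^k_t(h-g)$, so by \eqref{cell} and
\eqref{upper} this term contributes at least
\[
\eta\e_TT\big(d_{1,T}(f,f_0)-2|\nu-\nu^0|_1-2q\zeta_0\e_T\big).
\]
Adding the two contributions, we get
$G(f)\ge\eta\e_TT\big(d_{1,T}(f,f_0)-2q\zeta_0\e_T\big)$.

Choose $M=2q\zeta_0+2(m+b)/\eta$. Then $R-G(f)\le-2bT\e_T^2$ whenever
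$d_{1,T}(f,f_0)>M\e_T$, and \eqref{factor} yields
\[
\one_{\Omega'_T}U_T(C)\le e^{-2bT\e_T^2}\,Z\Big(\frac{\lambda^0}{1-u}\Big)
\int_CZ\big((1-u)\lambda(f)\big)\,d\Pi(f).
\]
By (F4), the last two factors have expectations at most $1$ and $\Pi(C)$. Take
square roots and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Control of the denominator}

We follow the Jensen--Chebyshev scheme of \citet[Lemma~8.1]{GGvdV}. Let
$\nu_*=\min_k\nu^0_k$ and
\begin{equation}\label{kappa}
\kappa=4K(1+q)/\nu_* .
\end{equation}

\begin{lemma}\label{lem:den}
For large $T$,
\[
\P_0\Big(Q_T\le qT,\ D_T<e^{-(\kappa+1)T\e_T^2}\,\Pi(B_T)\Big)
\le\frac{\kappa}{T\e_T^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\Pi(B_T)>0$, $\e_T\le\nu_*/2$ and, by Lemma~\ref{lem:Q},
$\E_0[Q_T]\le qT$. Fix $f\in B_T$ and write $\lambda=\lambda(f)$ and $g=h-h^0$.
By the Cauchy--Schwarz inequality,
\[
X^k_t(g)^2\le N[t-A,t)\sum_\ell\int_{[t-A,t)}g_{\ell,k}(t-s)^2\,dN^\ell_s .
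\]
For $s\in[t-A,t)$ we have $N[t-A,t)\le N[s-A,s+A]$. Integrating in $t$ gives
$\int_0^TX^k_t(g)^2dt\le Q_T\e_T^2$. Since $\lambda^k_t\ge\nu_*/2$,
\begin{equation}\label{V}
V(f):=\sum_k\int_0^T\frac{(\lambda^k_t-\lambda^{0,k}_t)^2}{\lambda^k_t}\,dt
\le\frac{4K}{\nu_*}(T+Q_T)\,\e_T^2 .
\end{equation}
The inequalities $\log z\le z-1$ and $|\log z|\le|z-1|/\sqrt z$, taken at
$z=x/y$, show that for $x,y>0$
\[
x\log\frac xy-x+y\le\frac{(x-y)^2}y,\qquad x\log^2\frac xy\le\frac{(x-y)^2}y .
\]
Let
$S(f)=\sum_k\int_0^T\log(\lambda^{0,k}_t/\lambda^k_t)\,(dN^k_t-\lambda^{0,k}_tdt)$.
The first inequality gives $-\log Z(\lambda)\le S(f)+V(f)$. The second, with
(F3) and \eqref{V}, gives $\E_0[S(f)^2]\le\E_0[V(f)]\le\kappa T\e_T^2$.

Let $\bar S$ be the average of $S(f)$ under $\Pi(\cdot\,|\,B_T)$, so that
$\E_0[\bar S^2]\le\kappa T\e_T^2$. On $\{Q_T\le qT\}$, Jensen's inequality and
\eqref{V} give
\[
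\log\frac{D_T}{\Pi(B_T)}\ge-\bar S-\kappa T\e_T^2 .
\]
The event in the lemma thus forces $\bar S>T\e_T^2$, and Chebyshev's inequality
concludes.
\end{proof}

\subsection{Proof of Theorem~\ref{th:L1}}\label{sec:proofL1}

Write $f-f'=(a,g)$. Let $I_j$ be an $\ell$-simple block and let $s$ be its
point. Since $[s-A,s+2A]\subset I_j$, the window $[t-A,t)$ contains only the
point $s$ when $t\in(s,s+A]$, and no point when $t\in(s+A,s+2A]$. By
\eqref{intensity}, for each $k$,
\[
\int_{I_j}|\lambda^k_t(f)-\lambda^k_t(f')|\,dt
\ \ge\ \int_0^A|a_k+g_{\ell,k}(x)|\,dx+A|a_k| .
\]
The right side is at least $A|a_k|$. By the triangle inequality, it is also at
least $\|g_{\ell,k}\|_1$. The blocks are disjoint, and on $\Omega_T$ the
interval $(0,T]$ contains at least $pT$ simple blocks of each mark. Summing over
these blocks and over $k$, we obtain
\[
d_{1,T}(f,f')\ge pA\,|a|_1\qquad\text{and}\qquad d_{1,T}(f,f')\ge p\,\|g\|_1 .
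\]
This proves \eqref{pathwise}. The event $\Omega_T$ does not depend on $f$, so
\[
\E_0\big[\Pi(\|f-f_0\|_1>C_0\varepsilon_T\,|\,N)\big]
\le\E_0\big[\Pi(d_{1,T}(f,f_0)>\varepsilon_T\,|\,N)\big]+\P_0(\Omega_T^c).
\]
The last term tends to zero by Lemma~\ref{lem:simple}, which proves
\eqref{transfer}. \qed

\subsection{Technical lemmas}\label{sec:lemmas}

\subsubsection{Control of the number of simple blocks}

\begin{lemma}\label{lem:simple}
$\P_0(\Omega_T)\to1$ as $T\to\infty$.
\end{lemma}

\begin{proof}
In (F1), the ancestors, each marked by its cluster, form a Poisson process. The
number of clusters that meet $I_0$ is therefore a Poisson variable, with mean
$\gamma\le\E_0[N(I_0)]=4A\mu$. Among these clusters, consider those made of one
childless ancestor with mark $\ell$ in $(A,2A]$. Their number is Poisson with
mean $\gamma_\ell=A\nu^0_\ell\exp(-\sum_k\rho^0_{\ell,k})$, and is independent
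of the number of the others. If there is exactly one of them and none of the
others, then $I_0$ is $\ell$-simple. Hence
\[
\P_0(I_0\text{ is $\ell$-simple})
\ge\gamma_\ell e^{-\gamma_\ell}\,e^{-(\gamma-\gamma_\ell)}
\ge\gamma_\ell e^{-4A\mu}\ge5Ap .
\]

Let $\xi_j$ be the family of clusters whose ancestor lies in $I_j$, with times
measured from $4Aj$. The $\xi_j$ are independent and identically distributed,
and the translate $N(\cdot+4Aj)$ is a fixed measurable function of
$(\xi_{j+i})_{i\in\mathbb Z}$. The sequence of these translates is thus
stationary and ergodic. By Birkhoff's theorem, the proportion of $\ell$-simple
blocks among the $\lfloor T/(4A)\rfloor$ blocks in $(0,T]$ converges almost
surely to the probability above. Their number divided by $T$ has a limit at
least $5p/4>p$, for each of the $K$ marks.
\end{proof}

\subsubsection{Control of $Q_T$}

The last lemma is needed only for Theorem~\ref{th:d1}.

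\begin{lemma}\label{lem:Q}
There is a constant $q$, depending only on $f_0$ and $A$, such that
$\P_0(Q_T\le qT)\to1$ and $\E_0[Q_T]\le qT$ for large $T$.
\end{lemma}

\begin{proof}
Let $Y_j=N(I_{j-1}\cup I_j\cup I_{j+1})^2$. The points of $I_j$ contribute at
most $Y_j$ to $Q_T$, so $Q_T\le\sum_{j=-1}^{\lfloor T/(4A)\rfloor}Y_j$. The
sequence $(Y_j)$ is stationary and ergodic by the previous proof, and integrable
by (F2). Both claims hold with $q=1+\E_0[Y_0]/(4A)$, the first by Birkhoff's
theorem and the second by taking expectations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
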